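\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Holant}{\operatorname{Holant}}
\newcommand{\Hf}{\Holant(f\mid{=_3})}
\newcommand{\CSP}{\#\mathrm{CSP}}
\newcommand{\numP}{\textup{\#P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{\bf A Short Proof of the Dichotomy for Bipartite 3-Regular
Counting Problems with Mixed Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Fan and Liu determined the complexity of $\Hf$ for every rational
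symmetric ternary Boolean signature $f$, by a long case analysis that relies on
computer algebra. We give a short proof that can be checked by hand. It uses a
gadget whose entries are the coefficients of the Hessian of $f$. Outside one
family that counts perfect matchings, we simulate a ternary equality on the same
side as $f$, and this removes the degree restriction. The proof covers all real
algebraic weights. An appendix adapts it to complex algebraic weights.
\end{abstract}

\section{Introduction}

A Holant problem asks for a sum, over all assignments to the edges of a graph,
of a product of local weights at the vertices. The framework grew out of
Valiant's holographic algorithms~\cite{Val}. It includes counting constraint
satisfaction problems (\#CSP), whose complexity on the Boolean domain is
completely understood~\cite{BDGJR,CLX}. Hardness is more difficult to prove when
the graph must be regular and bipartite, because few gadgets respect both
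conditions.

We consider the first such case. Fix a symmetric function $f=[f_0,f_1,f_2,f_3]$
of three Boolean variables, where $f_i$ is the value at Hamming weight $i$. The
input of $\Hf$ is a 3-regular bipartite graph $(U,V,E)$, with parallel edges
allowed. The output is
\[
\sum_{\sigma:E\to\{0,1\}}\ \prod_{x\in U}f(\sigma|_{E(x)})
\prod_{y\in V}(=_3)(\sigma|_{E(y)}),\qquad\text{where }(=_3)=[1,0,0,1].
\]
This is $\CSP(f)$ restricted to instances in which every variable occurs exactly
three times.

Fan and Cai~\cite{FC} classified these problems for nonnegative $f$. Cai, Fan
and Liu~\cite{CFL} did so for rational $f$ of arbitrary signs: the problem is
\numP-hard unless $f$ is degenerate, a generalized equality, or affine. Their
proof follows many parameter families and solves the resulting polynomial
systems by cylindrical decomposition. Cai and Fan~\cite{CF} added the planar
classification. Recently Liu~\cite{Liu} extended the theorem of~\cite{CFL} to
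complex algebraic weights. That proof branches on the projective order of a
gadget matrix, and uses machine-checked certificates for two of the orders. The
proofs in~\cite{CFL,Liu} aim at a binary signature that is hard by the theorem
of Kowalczyk and Cai~\cite{KC}, and must deal with every way of missing it.

We reprove the dichotomy of~\cite{CFL}, for all real algebraic $f$
(Theorem~\ref{thm:main}). Two changes make the proof short. First, we only ask
for a \emph{nonsingular} binary signature, not a hard one. Any such signature
obtained by attaching a unary to $f$ gives a reduction from an unrestricted
\#CSP (Section~\ref{sec:csp}). Second, the determinant of this binary signature
is a quadratic form in the unary, the Hessian of $f$, and there is a gadget
whose entries are the coefficients of that form. A suitable unary is then found
in three short cases (Section~\ref{sec:unary}).

The proof quotes two results: the Boolean \#CSP dichotomy, which takes the place
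of~\cite{KC}, and the hardness of counting perfect matchings in 3-regular
bipartite graphs, which~\cite{CFL} also uses. Everything else is proved here.
The appendix, which the main proof does not need, recovers Liu's theorem by the
same method.

Several ingredients are borrowed. Splitting a rank-one straddled signature into
two unaries is due to Fan and Cai~\cite{FC}. We combine it with the
decomposition argument of Lin and Wang~\cite{LW}. The matrix $M$ below and the
reduction in Lemma~\ref{lem:pm} come from~\cite{CFL}. The interpolation is
standard~\cite{Vad}, inverting a gadget is the anti-gadget idea of~\cite{CKW},
and repeating a constraint is the familiar thickening operation~\cite{DG}.
Liu~\cite{Liu} uses matrix orbits to avoid finitely many bad unaries, as we do
in one case. He also notes that a nonsingular binary signature on one side and a
diagonal one on the other lead to a \#CSP with even degrees, and reports a
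reduction from \#CSP for nonnegative weights by Li, Huang and Zheng
\cite[Section~1.4]{Liu}.

\section{Preliminaries}

Until the appendix, all signatures have real algebraic values. Each reduction is
a polynomial-time Turing reduction that computes in a fixed number field.

The signature $f$ is \emph{degenerate} if it is a multiple of a tensor cube
$u^{\otimes3}$, and is \emph{Gen-Eq} if $f_1=f_2=0$. It is \emph{affine} if it
or its reversal is a multiple of one of
\[
[1,0,0,\pm1],\qquad [1,0,\pm1,0],\qquad [1,1,-1,-1],\qquad [1,-1,-1,1].
\]
The first result we quote is the Boolean \#CSP dichotomy, specialized to one
symmetric ternary function. It places no bound on the number of occurrences of a
variable.

\begin{theorem}[\cite{CLX}; for rational values, \cite{BDGJR}]\label{thm:csp}
Let $F$ be a real algebraic symmetric ternary signature. Then $\CSP(F)$ is
computable in polynomial time if $F$ is degenerate, Gen-Eq or affine, and is
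\numP-hard otherwise.
\end{theorem}

\begin{theorem}[{\cite[Theorem~6.2]{DL}}]\label{thm:dl}
Counting perfect matchings in 3-regular bipartite graphs is \numP-hard.
\end{theorem}

To keep track of the bipartition, we call each variable of a signature a
\emph{left port} or a \emph{right port}. The ports of $f$ are left and those of
$=_3$ are right. A \emph{gadget} is a collection of signatures in which some
left ports are joined by edges to right ports, one to one. Summing over these
edges gives a signature on the remaining ports. A \emph{grid} is a gadget with
no remaining ports, and $\Holant(\mathcal F)$ is the problem of evaluating grids
built from the set $\mathcal F$.

\begin{definition}
A signature $g$ is \emph{available} if
$\Holant(\mathcal F\cup\{g\})\le_T\Holant(\mathcal F)$ for every finite set
$\mathcal F$ containing $f$ and $=_3$.
\end{definition}

Since $\mathcal F$ is arbitrary, finitely many available signatures can be used
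together. Gadgets built from available signatures are available, and so are
their scalar multiples.

We write a left unary signature as a column $u$ and a right unary as a row $v$.
A \emph{straddled} signature has one left port and one right port. We write it
as a matrix $X$ with rows indexed by the left port. Joining ports is then matrix
multiplication. For example, $vX$ is a right unary. If $g$ is a left binary
signature and $D$ a right one, then $gD$ is straddled, $Xg$ is a left binary,
and $gv^\T$ is a left unary. A straddled matrix $uv$ of rank one is simply a
disjoint pair of unaries.

We use the following small gadgets. Attaching $u$ to one port of $=_3$ gives the
right binary $\diag(u_0,u_1)$. Attaching it to two ports gives the right unary
$(u_0^2,u_1^2)$. Attaching $v$ to one port of $f$ gives the left binary
\[
f(v)=v_0\mat{f_0}{f_1}{f_1}{f_2}+v_1\mat{f_1}{f_2}{f_2}{f_3}.
\]
Its determinant is, up to a constant, the Hessian of the cubic form of $f$:
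\begin{gather*}
h(v)=\det f(v)=Av_0^2+Bv_0v_1+Cv_1^2,\\
A=f_0f_2-f_1^2,\qquad B=f_0f_3-f_1f_2,\qquad C=f_1f_3-f_2^2 .
\end{gather*}
The numbers $A,B,C$ are the minors of
$\left(\begin{smallmatrix}f_0&f_1&f_2\\f_1&f_2&f_3\end{smallmatrix}\right)$. So
$f$ is degenerate exactly when all three vanish, and otherwise $f(v)\ne0$ for
every $v\neq0$. Finally, joining $f$ to $=_3$ by two edges gives the straddled
signature
\[
M=\mat{f_0}{f_2}{f_1}{f_3},\qquad \det M=B .
\]

\begin{lemma}\label{lem:int}
Let $X$ be an available nonsingular straddled signature.
\begin{enumerate}
\item If no positive power of $X$ is a scalar matrix, then $X-tI$ is available
for every $t$.
\item In all cases $X^{-1}$ is available.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a grid with $n$ copies of $X-tI$, and replace each of them by
$\alpha X+\beta I$. The value is a homogeneous polynomial of degree $n$ in
$(\alpha,\beta)$. By Cayley--Hamilton, a chain of $k$ copies of $X$ has
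signature $X^k=\alpha_kX+\beta_kI$. The pairs $(\alpha_k,\beta_k)$ for
$1\le k\le n+1$ are pairwise linearly independent and have polynomial bit size.
The values at these pairs determine the polynomial, and we evaluate it at
$(1,-t)$.

(2) If $X^m$ is scalar, then $X^{-1}$ is a multiple of $X^{2m-1}$. If no
positive power is scalar, apply (1), since $X^{-1}$ is a multiple of
$X-(\tr X)I$.
\end{proof}

One family needs a separate argument. Call $f$ \emph{exceptional} if
\begin{equation}\label{eq:exc}
f_0+3f_1+3f_2+f_3=0\qquad\text{and}\qquad f_0+f_1-f_2-f_3=0 .
\end{equation}

\begin{lemma}\label{lem:pm}
If $f$ is exceptional and not degenerate, then $\Hf$ is \numP-hard.
\end{lemma}

\begin{proof}
Let $H=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ and insert
$H^{-1}H$ on every edge. This turns $=_3$ into $\frac14[1,0,1,0]$. By
\eqref{eq:exc} it turns $f$ into $H^{\otimes3}f=[0,0,a,b]$, and $a\ne0$ because
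$f$ is not degenerate. Suppose each side has $n$ vertices. In a nonzero term,
every left vertex sees at least two 1's and every right vertex at most two.
Hence every vertex sees exactly two, and the edges labelled 0 form a perfect
matching. The value is $(a/4)^n$ times the number of perfect matchings, and
Theorem~\ref{thm:dl} applies.
\end{proof}

Outside this family, every straddled signature of rank one can be split.

\begin{lemma}\label{lem:split}
Suppose $f$ is neither degenerate nor exceptional. If a straddled signature $uv$
of rank one is available, then $u$ and $v$ are available.
\end{lemma}

\begin{proof}
An \emph{absorber} for a unary $q$ is a grid of nonzero value that consists of
copies of $f$, copies of $=_3$, and at least one copy of $q$. We first show that
every nonzero unary has an absorber.

Let $q$ be a left unary. Three copies attached to $=_3$ give $q_0^3+q_1^3$. If
this is zero, we may take $q=(1,-1)^\T$. Two copies attached to $=_3$ then give
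$w=(1,1)$. The grids $wf(w)w^\T$ and $wMq$ evaluate to the two expressions
in~\eqref{eq:exc}, so one of them is an absorber.

Let $q$ be a right unary. If the left unary $f(q)q^\T$ is nonzero, use an
absorber for it. Otherwise the nonzero symmetric matrix $f(q)$ is singular, so
$f(q)=\pm aa^\T$ for a left unary $a\neq0$. Take two disjoint absorbers for $a$,
pair up the copies of $a$, and replace each pair by the gadget $f(q)$.

Now let $p$ be one of $u,v$ and let $q$ be the other. Fix an absorber with $k$
copies of $q$. Let $\Omega$ be a grid over $\mathcal F\cup\{p\}$ with $n$ copies
of $p$. If $k$ divides $n$, add $n/k$ disjoint absorbers. This multiplies the
value by a known nonzero factor, and the copies of $p$ and $q$ now pair up into
copies of $uv$.

Suppose instead that $n\equiv r\not\equiv0\pmod k$. If every grid over
$\mathcal F\cup\{p\}$ with this residue has value 0, output 0. If not, fix one
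such grid of nonzero value and add $k-1$ disjoint copies of it to $\Omega$. This
returns us to the divisible case. These finitely many choices do not depend on
$\Omega$, so they can be built into the reduction.
\end{proof}

\section{Dichotomy when a nonsingular $f(v)$ is available}\label{sec:csp}

\begin{lemma}\label{lem:mono}
If a right unary $v$ with $h(v)\ne0$ is available, then so is a nonsingular left
binary signature that is diagonal or anti-diagonal.
\end{lemma}

\begin{proof}
Let $g=f(v)$, which is symmetric and nonsingular. Suppose some available left
unary $u$ has $u_0u_1\ne0$. Then the right binary $D=\diag(u_0,u_1)$ is
available and $gD$ is a nonsingular straddled signature. By Lemma~\ref{lem:int},
the left binary $(gD)^{-1}g=D^{-1}$ is available.

Suppose instead that every available left unary has a zero entry. Then
$gv^\T\neq0$ is a multiple of $(1,0)^\T$ or of $(0,1)^\T$, by symmetry say the
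first. Attaching two copies to $=_3$ gives the right unary $(1,0)$. So the first
column $(g_{00},g_{10})^\T$ of $g$ is available, and has a zero entry. If
$g_{10}=0$, then $g$ is diagonal. Otherwise $g_{00}=0$, and this column makes
$(0,1)^\T$ available. In the same way we obtain the right unary $(0,1)$ and the
second column of $g$. Since $g_{01}\ne0$, we get $g_{11}=0$, and $g$ is
anti-diagonal.
\end{proof}

Write $f^{\circ3}=[f_0^3,f_1^3,f_2^3,f_3^3]$.

\begin{lemma}\label{lem:cube}
If a nonsingular diagonal or anti-diagonal left binary signature is available,
then $\CSP(f^{\circ3})\le_T\Hf$.
\end{lemma}

\begin{proof}
Attach the binary signature to each port of $=_3$. The result is a left
signature $[a,0,0,b]$ with $ab\ne0$. Joining two of its ports to $=_3$ gives the
straddled signature $\diag(a,b)$. By Lemma~\ref{lem:int} we may attach the
inverse of this matrix to one port of $[a,0,0,b]$. Thus a \emph{left} ternary
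equality is available.

Given a right equality of arity $3d$, join one of its ports to a left ternary
equality, and join the other two ports of the latter to two new copies of $=_3$.
This gives a right equality of arity $3d+3$. So right equalities of every arity
$3d$ have gadgets of size $O(d)$.

In an instance of $\CSP(f^{\circ3})$, replace each constraint by three copies of
$f$ on the same variables. A variable that occurred $d\geq1$ times now occurs
$3d$ times, and we represent it by a right equality of arity $3d$. Each unused
variable contributes a factor 2.
\end{proof}

\section{Obtaining a nonsingular $f(v)$}\label{sec:unary}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[very thick]
\draw (-1.2,0) node[left]{$i$} -- (0,0) -- (3,0) -- (4.2,0) node[right]{$j$};
\draw (0,0) -- node[above left]{$k$} (0.9,0.9) -- (2.1,0.9) -- (3,0);
\node[draw,thin,fill=white] at (1.5,0.9) {$X$};
\filldraw[thin,fill=blue] (-0.12,-0.12) rectangle (0.12,0.12);
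\filldraw[thin,fill=green] (3,0) circle (0.13);
\end{tikzpicture}
\caption{The gadget $\Phi(X)$. The square is $f$ and the circle is $=_3$.}
\label{fig:phi}
\end{figure}

Insert a straddled signature $X$ into one of the two inner edges of $M$, as in
Figure~\ref{fig:phi}. The result is the straddled signature
$\Phi(X)_{ij}=\sum_k f_{i+j+k}X_{jk}$. If $B\ne0$, then Lemma~\ref{lem:int}
provides
$\adj M=BM^{-1}=\left(\begin{smallmatrix}f_3&-f_2\\-f_1&f_0\end{smallmatrix}\right)$,
and therefore also
\begin{equation}\label{eq:N}
N=\Phi(\adj M)=\mat BACB=BI+K,\qquad\text{where }K=\mat0AC0 .
\end{equation}
The identities $Bf_1=Af_2+Cf_0$ and $Bf_2=Af_3+Cf_1$ show that if $B\neq0$ and
$K=0$, then $f$ is Gen-Eq.

\begin{lemma}\label{lem:key}
If $f$ is not degenerate, Gen-Eq or exceptional, then a right unary $v$ with
$h(v)\ne0$ is available.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split}, the rows and columns of any available straddled matrix
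of rank one are available.

\medskip\noindent\textbf{Case 1: $B=0$.}
Then $M=uv$ has rank one, so $u$ and $v$ are available and
$f=[u_0v_0,u_1v_0,u_0v_1,u_1v_1]$. Put $\delta=u_0^2v_1-u_1^2v_0$. Then
$A=\delta v_0$ and $C=-\delta v_1$, and $\delta\ne0$ because $f$ is not
degenerate. On the two available right unaries $v$ and $(u_0^2,u_1^2)$ we have
\begin{equation}\label{eq:two}
h(v)=\delta(v_0^3-v_1^3),\qquad h(u_0^2,u_1^2)=\delta(v_0u_0^4-v_1u_1^4).
\end{equation}
If the first is zero, then $v_0=v_1$, and the second equals
$\delta^2(u_0^2+u_1^2)\ne0$.

\medskip\noindent\textbf{Case 2: $B\ne0$ and $AC\ge0$.}
Choose $s$ with $s^2=AC$ and $s/B\ge0$. Since $K\ne0$, the matrix
\[
R=\mat sACs=N+(s-B)I
\]
has rank one. If $s=B$, then $R=N$ is available. Otherwise the eigenvalues
$B\pm s$ of $N$ are nonzero. They have different absolute values if $s\ne0$, and
$N$ is similar to a nontrivial Jordan block if $s=0$. So no positive power of
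$N$ is scalar, and $R$ is available by Lemma~\ref{lem:int}.

If $s\ne0$, the first row of $R$ satisfies $h(s,A)=As(2s+B)\ne0$. If $s=0$, the
columns of $R$ are $(0,C)^\T$ and $(A,0)^\T$. Attach two copies of the nonzero
column to $=_3$. This gives $(0,1)$ if $C\ne0$ and $(1,0)$ if $A\ne0$, and
$h(0,1)=C$, $h(1,0)=A$.

\medskip\noindent\textbf{Case 3: $B\ne0$ and $AC<0$.}
The eigenvalues $B\pm i\sqrt{-AC}$ of $N$ are not real, and neither are their
squares. So for every real $v\ne0$ the rows $v,vN,vN^2$ are pairwise linearly
independent. The nonzero quadratic form $h$ cannot vanish on all three. It
therefore suffices to find any available matrix of rank one.

We use the classical idea that two rotations of the hyperbolic plane about
different centers generate a translation. Let $d=\det N=B^2-AC>0$, let
$\epsilon=\pm1$ be the sign of $B$, and put
\[
P=MNM^{-1}(BI-\epsilon K).
\]
The last factor is $N$ or $dN^{-1}$, so $P$ is available and $\det P=d^2$. Since
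$\tr K=0$, we have $\tr P=2B^2-\tr\bigl(MK\cdot(\adj M)K\bigr)/|B|$, where
\[
MK=\mat{f_2C}{f_0A}{f_3C}{f_1A},\qquad
(\adj M)K=\mat{-f_2C}{f_3A}{f_0C}{-f_1A}.
\]
Using $|B|=\epsilon(f_0f_3-f_1f_2)$, we obtain
\begin{align*}
|B|(\tr P-2d)&=f_1^2A^2+f_2^2C^2-AC(f_0^2+f_3^2)+2|B|AC\\
&=(f_1A-\epsilon f_2C)^2-AC(f_0-\epsilon f_3)^2 .
\end{align*}
This is a sum of two nonnegative terms. If both were zero, then
$f_3=\epsilon f_0$ and $0=f_1A-\epsilon f_2C=\epsilon f_2^3-f_1^3$, so
$f_2=\epsilon f_1$. But then $A=C$, contrary to $AC<0$. Hence $\tr P>2d$, and
$P$ has two distinct positive eigenvalues. If $\lambda$ is one of them, then
$P-\lambda I$ has rank one and is available by Lemma~\ref{lem:int}.
\end{proof}

\section{Main Theorem}

For a signature that is not degenerate, Gen-Eq or exceptional, the lemmas fit
together as follows.
\[
\boxed{\text{rank-one matrix}}
\xrightarrow{\ \ref{lem:split},\ \ref{lem:key}\ }
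\boxed{\text{nonsingular }f(v)}
\xrightarrow{\ \ref{lem:mono},\ \ref{lem:cube}\ }
\boxed{\text{left equality}}
\xrightarrow{\ \ref{lem:cube}\ }
\boxed{\CSP(f^{\circ3})}
\]

\begin{theorem}\label{thm:main}
Let $f=[f_0,f_1,f_2,f_3]$ have real algebraic (for instance, rational) entries.
If $f$ is degenerate, Gen-Eq or affine, then $\Hf$ is computable in polynomial
time. Otherwise it is \numP-hard.
\end{theorem}

\begin{proof}
Every instance of $\Hf$ is an instance of $\CSP(f)$, so the first claim follows
from Theorem~\ref{thm:csp}.

Let $f$ lie in none of the three classes. If $f$ is exceptional, apply
Lemma~\ref{lem:pm}. Otherwise Lemmas~\ref{lem:key}, \ref{lem:mono}
and~\ref{lem:cube} give $\CSP(f^{\circ3})\le_T\Hf$. Taking real cube roots of
the entries preserves each of the three classes, so $f^{\circ3}$ lies in none of
them. By Theorem~\ref{thm:csp}, $\CSP(f^{\circ3})$ is \numP-hard.
\end{proof}

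\appendix
\section{Appendix: complex weights}

Signatures now take complex algebraic values. We need the general form of
Theorem~\ref{thm:csp}. Let $\mathscr P$ consist of the products of unary
functions, binary equalities and binary disequalities. Let $\mathscr A$ consist
of the functions $c\,\chi(x)\,i^{Q(x)}$, where $\chi$ is the indicator of an
affine subspace over $\mathbb F_2$ and $Q$ is an integer quadratic polynomial
with even cross terms. Then $\CSP(\mathcal F)$ is computable in polynomial time
if $\mathcal F\subseteq\mathscr P$ or $\mathcal F\subseteq\mathscr A$, and is
\numP-hard otherwise~\cite{CLX}. The symmetric ternary members of $\mathscr P$
are the degenerate and Gen-Eq signatures. The remaining symmetric ternary
members of $\mathscr A$ are the nonzero multiples of
\begin{equation}\label{eq:list}
[1,0,t^2,0],\qquad[0,1,0,t^2],\qquad[1,t,-t^2,-t^3]
\end{equation}
with $t^4=1$.

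We also use Schur's theorem: a finitely generated subgroup of $GL_n(\mathbb C)$
in which every element has finite order is finite~\cite[\S36]{CR}. It has been
applied to Holant problems before~\cite{HF}, and matrix groups play a large part
in~\cite{Liu}.

\begin{theorem}[Liu~\cite{Liu}]
The problem $\Hf$ is computable in polynomial time if $f$ is degenerate, Gen-Eq,
or a multiple of a signature in~\eqref{eq:list} with $t^{12}=1$. Otherwise it is
\numP-hard.
\end{theorem}

\begin{proof}
Write $f^{(t)}=[f_0,tf_1,t^2f_2,t^3f_3]$. In a nonzero term the number of edges
labelled 1 is divisible by three. So for $\omega^3=1$ the signatures $f$ and
$f^{(\omega)}$ give the same value on every graph. Each listed signature has
some $f^{(\omega)}$ in $\mathscr P\cup\mathscr A$, which proves tractability.

Suppose $f$ is not listed. Lemmas~\ref{lem:int}, \ref{lem:pm}, \ref{lem:mono}
and~\ref{lem:cube} hold over $\mathbb C$ with the same proofs. We may therefore
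assume that no $f^{(\omega)}$ with $\omega^3=1$ is exceptional. Then
Lemma~\ref{lem:split} holds too. Indeed, if $q=(1,-\omega)^\T$, then
$w=(1,\omega^2)$, and the two grids in that proof evaluate to the
expressions~\eqref{eq:exc} for $f^{(\omega^2)}$. We next prove the conclusion of
Lemma~\ref{lem:key}.

\medskip\noindent\textbf{Case 1: $B=0$.}
If both values in~\eqref{eq:two} vanish, we can scale to $u=(1,t)^\T$ and
$v=(1,\rho)$, with $\rho^3=1$ and $t^4=\rho^2$. Since $\delta\ne0$, we have
$\rho=-t^2$. Then $f$ is a multiple of $[1,t,-t^2,-t^3]$ with $t^{12}=1$, which
was excluded.

\medskip\noindent\textbf{Case 2: $B\ne0$ and no positive power of $N$ is scalar.}
Choose $s$ with $s^2=AC$ and $\operatorname{Re}(s/B)\ge0$. If $N$ is singular,
then $s=B$ and $R=N$. Otherwise Lemma~\ref{lem:int} provides $R$. Since
$2s+B\neq0$, we finish as in Case~2 of Lemma~\ref{lem:key}.

\medskip\noindent\textbf{Case 3: $B\ne0$ and some positive power of $N$ is scalar.}
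The matrix $N$ is neither nilpotent nor scalar. So it has distinct nonzero
eigenvalues $B\pm s$, where $s^2=AC\ne0$, and $\zeta=(B-s)/(B+s)$ is a root of
unity. Its order $m$ is at least 3, because $Bs\ne0$. The row and column
eigenvectors are $v_\pm=(\pm s,A)$ and $u_\pm=(A,\pm s)^\T$. We have
$h(v_\pm)=As(2s\pm B)\ne0$, since otherwise $\zeta=3^{\pm1}$. For any nonzero
row $v$ that is not an eigenvector, $v,vN,vN^2$ are pairwise independent. So
once more it suffices to find an available matrix of rank one. Suppose there is
none.

Inserting $X$ and $Y$ into the two inner edges of $M$ gives the symmetric
bilinear expression $\Psi(X,Y)_{ij}=\sum_{k,l}f_{i+k+l}X_{jk}Y_{jl}$. Let
$E_\pm$ be the spectral projections of $N$, which are nonzero multiples of
$u_\pm v_\pm$. Then $W=\Psi(E_+,E_-)$ is a nonzero multiple of the column
$f(v_+)v_-^\T$ times the row $(A^2,-s^2)$. It has rank one, because $f(v_+)$ is
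nonsingular. Since $N^k$ is proportional to $E_++\zeta^kE_-$, the multiples
\[
Y_{kl}=\Psi(E_+,E_+)+(\zeta^k+\zeta^l)W+\zeta^{k+l}\Psi(E_-,E_-)
\qquad(1\le k,l\le m)
\]
of $\Psi(N^k,N^l)$ are available. Each is zero or nonsingular. Scale the nonzero
ones to determinant 1. They generate a group of available matrices. Every
element has finite order, since otherwise Lemma~\ref{lem:int} would let us
subtract an eigenvalue and reach rank one. By Schur's theorem the group is
finite, so it preserves a Hermitian inner product. With adjoints taken in this
inner product, each $Y_{kl}^*Y_{kl}$ is scalar. But $m\ge3$, so orthogonality of
characters gives
\[
\frac1{m^2}\sum_{k,l=1}^m\zeta^{k-l}\,Y_{kl}^*Y_{kl}=W^*W .
\]
The left side is scalar and the right side has rank one, a contradiction.

\medskip
Lemma~\ref{lem:mono} now applies. Suppose it gives a diagonal signature, scaled
to $\diag(1,t)$. Joining both of its ports to $=_3$ gives the right unary
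$(1,t)$, and hence the left unary $(1,t^2)^\T$. Linking further copies of $=_3$
through $\diag(1,t)$ gives the right signature $[1,0,\dots,0,t^d]$ of every
arity $d\geq1$. Use these as variables, and move one factor $t$ to each
occurrence. This reduces $\CSP(\{f^{(t)},[1,t^3]\})$ to $\Hf$. Now
$f^{(t)}\notin\mathscr P$. If both functions were in $\mathscr A$, then
$t^{12}=1$ and $f$ would be listed. So the problem is \numP-hard.

The proof of Lemma~\ref{lem:mono} gives an anti-diagonal signature only when the
right unaries $(1,0)$ and $(0,1)$ are available and every available left unary
has a zero entry. Attaching these two unaries to $f$ shows that
$f_0f_1=f_1f_2=f_2f_3=0$. So, up to reversal, $f=[a,0,b,0]$ with $b\ne0$. Since
$f$ is not listed, $b^3\ne\pm a^3$. Thus
$f^{\circ3}\notin\mathscr P\cup\mathscr A$, and Lemma~\ref{lem:cube} gives
\numP-hardness.
\end{proof}

\end{document}
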